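\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defin}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{nt}{Remark}
\newtheorem{Th}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cons}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Diff}{\mathop{\rm Diff}\nolimits}
\newcommand{\id}{{\rm id}}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{Schreier's problem for real analytic diffeomorphisms of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a negative solution of Schreier's problem for the group $G$ of orientation-preserving real analytic diffeomorphisms of $\R$. There is a sequence in $G$ such that any subgroup containing $n$ of its terms needs at least $n$ generators. Moreover, $G$ is the union of a strictly increasing sequence of malnormal subgroups. Hence it is not strongly bounded, and it acts on a tree without a fixed point. All this is opposite to what Le~Roux and Mann proved for smooth diffeomorphisms. The proof uses the universal $1$-cocycle on $G$ with coefficients in a vector space over a division ring of formal series. An entropy estimate shows that this vector space has uncountable dimension.
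\end{abstract}

\section{Introduction}

In this paper we decide whether every countable set of real analytic diffeomorphisms of the line lies in a finitely generated group of such diffeomorphisms. Throughout, $G=\Diff^\omega_+(\R)$ is the group of increasing real analytic diffeomorphisms of $\R$, considered as an abstract group.

\subsection{Schreier's problem}

A group has the {\em Schreier property} if each of its countable subsets is contained in a finitely generated subgroup. In Problem~111 of the Scottish Book~\cite{Sc}, Schreier asked whether the infinite symmetric group and the homeomorphism group of the interval have this property. For the symmetric group this was proved by Galvin~\cite{Ga}.

There are two related notions. A group is {\em strongly bounded} if all its isometric actions on metric spaces have bounded orbits, cf.~\cite{Be}. It is {\em strongly distorted} if it has the Schreier property in a uniform form: the number of generators, and the word length of the $n$th term of a given sequence, can be bounded independently of the sequence.

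Le~Roux and Mann~\cite{LM} proved that $\Diff^r_0(\R^n)$ is strongly distorted for $0\le r\le\infty$, $r\ne n+1$. Consequently it is strongly bounded and has the Schreier property. Their construction uses diffeomorphisms with disjoint supports, so it does not apply in the analytic category. As far as we know, the case of $G$ has remained open.

Analyticity by itself gives no evident obstruction. The group $G$ has no fixed point where Taylor series could be compared. A direct count of parameters also fails. Long words evaluate the generators arbitrarily far away, and there an analytic diffeomorphism can approximate any smooth one with any prescribed accuracy.

\subsection{Main result}

\begin{Th} \label{main}
\begin{enumerate}
\item There are $f_1,f_2,\ldots\in G$ such that no subgroup of $G$ containing $n$ of these elements is generated by fewer than $n$ elements. In particular, neither $G$ nor $\Diff^\omega(\R)$ has the Schreier property, and neither is strongly distorted.
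\item The group $G$ is the union of a strictly increasing sequence of malnormal subgroups. In particular, it acts on a tree with unbounded orbits and is not strongly bounded.
\end{enumerate}
\end{Th}

Here $H\subset G$ is {\em malnormal} if $H\cap gHg^{-1}=1$ for all $g\notin H$. The argument uses the order of the line, and we do not treat $\R^n$ for $n\ge2$.

\subsection{Formal series and the universal cocycle}

We construct a division ring $\D\supset\Q[G]$ and consider the universal $1$-cocycle $\delta:G\to\Omega$ with values in a right $\D$-vector space. On a subgroup with $n$ generators, the values of $\delta$ span a space of dimension at most $n$. Thus the main task is to prove that $\dim_\D\Omega$ is infinite.

The elements of $\D$ are germs at $-\infty$ of families of formal series $\sum a_g\,g$, with well-ordered supports, indexed by the points of the line. The use of well-ordered series goes back to Malcev and Neumann~\cite{Ne} for bi-ordered groups and to Dubrovin~\cite{Du} for left-ordered groups; see also~\cite{Gr}. To continue a series through a fixed point we use a theorem of Hughes~\cite{Hu}. The number $\dim_\D\Omega$ plays the role of the first $L^2$-Betti number, and the deduction of malnormality is the one familiar from that theory, cf.~\cite{PT}.

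The ring $\D$ is only a tool here. What we need from it is that the support of a series accumulates only at a countable set of points, which does not depend on the base point. Because of this, a linear relation between $\delta(f)$ and given vectors $\delta(f_i)$ has a strong consequence. On most of an arbitrarily long interval, $f$ is determined by the values of finitely many analytic functions on one {\em fixed} interval and on a very small open set. We exclude this for generic $f$ by comparing entropies, in the manner of the work of Kolmogorov and Vitushkin on superpositions, see~\cite{KT}.

\subsection{Organization of the paper}

Section~\ref{orders} describes the orders on $G$ and the series attached to one point.

Section~\ref{kernels} contains the construction of $\D$.

In Section~\ref{cocycle} we turn a linear relation in $\Omega$ into a statement about orbits.

In Section~\ref{entropy} we show that a generic diffeomorphism satisfies no such relation, and we deduce Theorem~\ref{main}.

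\section{Orders and series at a point} \label{orders}

\subsection{The split line}

Let $\widehat\R=\{x^-,x^+\mid x\in\R\}$, ordered lexicographically with $x^-<x^+$ and given the order topology. We write $|x^\pm|=x$. Closed bounded intervals of $\widehat\R$ are compact. So a locally constant function on such an interval is a step function with finitely many steps, and each step occurs between some $x^-$ and $x^+$. The group $G$ acts on $\widehat\R$ by $g(x^\pm)=g(x)^\pm$.

If $g\ne h$ are in $G$, then $g-h$ has isolated zeros. Therefore each $\xi=x^\pm$ defines a total order on $G$: we put $g<_\xi h$ if $g(t)<h(t)$ for all $t\ne x$ close to $x$ on the side $\pm$. For $f\in G$ we have
\begin{equation} \label{rules}
g<_\xi h\iff fg<_\xi fh, \qquad\qquad g<_{f\xi}h\iff gf<_\xi hf .
\end{equation}

For a countable subgroup $\Gamma\subset G$, we call $x$ {\em free} if its stabilizer in $\Gamma$ is trivial. All but countably many points are free.

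\subsection{Matched series} \label{matched}

Let $H$ be a group with a bi-invariant total order. The series $\sum_{h\in H}a_hh$ with $a_h\in\Q$ and well-ordered support form a division ring~\cite{Ne}. We use the following case of the uniqueness theorem of Hughes~\cite{Hu}, see also~\cite{DHS}: {\em for any two bi-invariant orders on $H$, the division subrings generated by $\Q[H]$ in the two rings of series are isomorphic, by an isomorphism which is the identity on $\Q[H]$.} Such an isomorphism is clearly unique.

By~\eqref{rules}, both orders $<_{x^\pm}$ are bi-invariant on the stabilizer $G_x$. We obtain division rings $D_x^\pm$ generated by $\Q[G_x]$, and an isomorphism $\theta_x:D_x^-\to D_x^+$. By uniqueness, conjugation by $g\in G$ carries $\theta_x$ to $\theta_{gx}$.

A {\em matched pair from $x$ to $y$} is a pair of series
$$
(g\,d,\ g\,\theta_x(d)),\qquad d\in D_x^-,\quad g\in G,\quad gx=y .
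$$
Sums of matched pairs from $x$ to $y$ are matched. The product of a matched pair from $z$ to $y$ with a matched pair from $x$ to $z$ is matched. The two members of a matched pair vanish simultaneously. If they do not vanish, their inverses form a matched pair from $y$ to $x$.

\section{A division ring of kernels} \label{kernels}

\subsection{Kernels}

For $(\xi,g)\in\widehat\R\times G$ we call $|\xi|$ the {\em source} and $g|\xi|$ the {\em target}. Let $c\in\R$, and let $a(\xi,g)\in\Q$ be defined on all pairs with target less than $c$. A {\em jump} of $a$ is a point $(x,gx)\in\R^2$ such that $a(x^-,g)\ne a(x^+,g)$.

\begin{defin}
The function $a$ is a kernel of level $c$ if the following conditions hold.
\begin{itemize}
\item[\rm(K1)] Only countably many elements of $G$ occur in the support of $a$. On the support, the sources are bounded above and tend to $-\infty$ uniformly as the targets tend to $-\infty$.
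\item[\rm(K2)] Every sequence $(\xi_n,g_n)$ in the support with sources bounded below has a subsequence in which $g_n\le_{\xi_m}g_m$ for all $n<m$.
\item[\rm(K3)] For each $g$ the function $a(\cdot,g)$ is locally constant. Every sequence of jumps $(x_n,y_n)$ with $x_n$ bounded below has a subsequence in which $x_n$ is non-increasing and $y_n$ is non-decreasing.
\item[\rm(K4)] There is a countable ``exceptional'' set which contains the limit of the targets, whenever it exists, of every sequence $(\xi_n,g_n)$ in the support with non-decreasing sources and pairwise distinct $g_n$.
\end{itemize}
We identify two kernels if they agree below some level. We denote the resulting $\Q$-vector space by $\K$.
\end{defin}

By (K2), for fixed $\xi$ the support of $a(\xi,\cdot)$ is well-ordered by $<_\xi$.

Let $x_n$ and $y_n$ be the sources and targets in a subsequence given by (K2). Then $g_n(x_m)\le y_m$ for $n<m$. Hence the $y_n$ are bounded below, and for $n<m$ we have
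\begin{equation} \label{mono}
x_n\le x_m\ \Longrightarrow\ y_n\le y_m,\qquad\qquad x_n<x_m\ \Longrightarrow\ y_n<y_m .
\end{equation}

\subsection{Products and geometric series}

For $a,b\in\K$ we put
\begin{equation} \label{prod}
(ab)(\xi,p)=\sum_{gh=p}a(h\xi,g)\,b(\xi,h).
\end{equation}
Elements of $\Q[G]$ are regarded as kernels that do not depend on $\xi$.

\begin{prop} \label{ring}
\begin{enumerate}
\item Formula~\eqref{prod} makes $\K$ into a ring which contains $\Q[G]$.
\item Let $e\in\K$, and suppose that $g>_\xi1$ on the support of $e$. Then $\sum_{k\ge0}e^k$ is a well-defined element of $\K$, inverse to $1-e$.
\end{enumerate}
\end{prop}

\begin{proof}
We treat the two items together. A {\em path} consists of a point $\xi\in\widehat\R$ and a word $(g_1,\ldots,g_k)$ such that each {\em step} $(g_{i-1}\cdots g_1\xi,\ g_i)$ lies in the support of the appropriate kernel. In item~1 we have $k=2$ and the kernels are $b$ and $a$. In item~2 the length $k\ge0$ is arbitrary and all the kernels equal $e$. The path has product $p=g_k\cdots g_1$, source $|\xi|$ and target $p|\xi|$. Its weight is the product of the values of the kernels on its steps.

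We must show that the sum of the weights of the paths with given $(\xi,p)$ is a finite sum and defines a kernel. We consider only targets below a sufficiently low level. By (K1) we can choose it so that the targets of all steps stay below the levels of their kernels, at a positive distance from them.

\smallskip
{\em Comparison of paths.} We claim:
\begin{itemize}
\item[$(*)$] Every sequence of paths with sources bounded below has a subsequence in which $p_n\le_{\xi_m}p_m$ for all $n<m$, with equality only if the two words coincide.
\end{itemize}
In item~1, apply (K2) to the first steps $h_n$. Their targets are then bounded below, so we can apply (K2) to the second steps $g_n$. By~\eqref{rules} we get $g_nh_n\le_{\xi_m}g_nh_m\le_{\xi_m}g_mh_m$. Equality forces $h_n=h_m$ and $g_n=g_m$.

In item~2, the sources of all steps of our paths have a common lower bound. On these steps write $(\xi,g)\preceq(\xi',g')$ if $g\le_{\xi'}g'$. By (K2), in any infinite sequence of steps some term is $\preceq$ a later one. Higman's lemma~\cite{Hi} then says that in any infinite sequence of finite strings of steps, some string is termwise $\preceq$ a subsequence of a later string. (Transitivity of $\preceq$ is not needed: the proof in~\cite{NW} applies, with Ramsey's theorem supplying the infinite increasing subsequence of first letters.) By Ramsey's theorem we may assume that the $n$th path embeds in this way in the $m$th for all $n<m$.

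Now compare the partial products of the two words in the order $<_{\xi_m}$, using~\eqref{rules}. A matched step preserves the inequality. An unmatched step of the $m$th path makes it strict, and so does a matched step with a different letter. This proves $(*)$.

The statement $(*)$ holds equally for initial and for final segments of paths, and it implies~\eqref{mono} for their sources and targets.

\smallskip
{\em Finiteness, {\rm(K1)} and {\rm(K2)}.} By $(*)$, for fixed $p$ and for $\xi$ in a bounded interval, only finitely many words occur in paths with product $p$. So the sum is finite and locally constant in $\xi$. Condition (K1) is clear, and (K2) is contained in $(*)$.

\smallskip
{\em Condition {\rm(K3)}.} Let $(x,y)$ be a jump of the sum. Then some word has different weights at $x^-$ and $x^+$. At one of these two points it gives a path. This path consists of a segment from $x$ to some $u$, a step from $u$ to $v$ such that $(u,v)$ is a jump of the corresponding kernel, and a segment from $v$ to $y$.

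Take a sequence of such jumps with $x_n$ bounded below, and pass to subsequences. After applying $(*)$ to the initial segments, the $u_n$ are bounded below. By (K3) we may assume that $u_n$ is non-increasing and $v_n$ is non-decreasing. Apply $(*)$ to the final segments. By~\eqref{mono}, $x_n$ is non-increasing and $y_n$ is non-decreasing.

\smallskip
{\em Condition {\rm(K4)}.} Let $\Gamma$ be the countable group generated by the elements occurring in the given kernels. Let $\Phi$ be a countable $\Gamma$-invariant set which contains their exceptional sets and all non-free points. Take paths with non-decreasing sources and pairwise distinct words, whose targets converge to $y$. Suppose that $y\notin\Phi$.

We show by induction on $j$ that, after passing to a subsequence, all the words have the same last $j$ letters. Suppose that this holds for $j$, and delete these letters. The shortened words are still distinct, so we may assume that they are non-empty. Their targets converge to a point $y_j\in\Gamma y$, and $y_j\notin\Phi$. By $(*)$ and~\eqref{mono}, we may assume that the sources of their last steps are non-decreasing. By (K4), the letters of these steps take only finitely many values. So they are constant along a subsequence.

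In item~1 this is absurd for $j=3$. In item~2 we have $y_{j+1}\le y_j$. The inequality is strict, because $y_j$ is free and the letters are non-trivial. Choose indices $n_1<n_2<\cdots$ such that $n_j$ belongs to the $j$th subsequence and is very large, and delete the last $j$ steps of the $n_j$th path. We obtain paths with non-decreasing sources and strictly decreasing targets. This contradicts $(*)$ and~\eqref{mono}. Hence $y\in\Phi$.

\smallskip
Associativity and the identity for the geometric series now follow by rearranging finite sums.
\end{proof}

\subsection{Matched kernels}

The {\em components} of a kernel $a$ are the series
$$
a^\pm(y,x)=\sum_{g:\ gx=y}a(x^\pm,g)\,g .
$$

\begin{defin}
We denote by $\D\subset\K$ the set of kernels such that, below some level, all the pairs $(a^-(y,x),a^+(y,x))$ are matched.
\end{defin}

From~\eqref{prod} we obtain
\begin{equation} \label{comp}
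(ab)^\pm(y,x)=\sum_z a^\pm(y,z)\,b^\pm(z,x).
\end{equation}
This sum is finite. Indeed, the points $z$ with $b^\pm(z,x)\ne0$ form a well-ordered set. By (K2) and~\eqref{mono}, the points $z$ with $a^\pm(y,z)\ne0$ contain no strictly increasing sequence. Hence, by Section~\ref{matched}, $\D$ is a subring of $\K$ which contains $\Q[G]$.

\begin{Th} \label{division}
The ring $\D$ is a division ring.
\end{Th}

\begin{proof}
Let $0\ne a\in\D$. Let $S$ be the set of points $(x,y)$ with $a^\pm(y,x)\ne0$; it does not depend on the sign. Since $a\ne0$, the set $S$ contains points with arbitrarily negative $y$.

\smallskip
{\em The leading curve.} Let $(x_0,y_0)\in S$. Choose $g$ with $gx_0=y_0$ and $a(x_0^-,g)\ne0$. Follow the graph of $g$ to the left as long as its coefficient is non-zero. If this stops, it stops at a jump which belongs to $S$, and we repeat the procedure from that point. Both coordinates of the successive jumps strictly decrease. So by (K3) only finitely many of them lie over a bounded interval. Thus for every $x<x_0$ there is $y<y_0$ with $(x,y)\in S$.

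It follows that
$$
\varphi(x)=\min\{y\mid(x,y)\in S\}
$$
is defined on a half-line $(-\infty,x_0]$, is strictly increasing, and tends to $-\infty$ as $x\to-\infty$. Let $\lambda(\xi)$ be the $<_\xi$-least element $g$ with $a(\xi,g)\ne0$. Then $\lambda(x^\pm)x=\varphi(x)$.

\smallskip
{\em The function $\lambda$ is locally constant.} Let $\Gamma$ be a countable group containing all the elements that occur in $a$. At a free point we have $\lambda(x^-)=\lambda(x^+)$, and we write $\lambda(x)$ for this element. We first show that $\lambda$ takes finitely many values at the free points of a compact interval $J\subset(-\infty,x_0]$.

Otherwise there is a strictly monotone sequence of free points $x_n\in J$ with pairwise distinct $g_n=\lambda(x_n)$. Put $y_n=\varphi(x_n)$. By (K2) and freeness we may assume that $g_n(x_{n+1})<y_{n+1}$.

Suppose that $x_n$ increases. The coefficient of $g_n$ is non-zero over $x_n$ and zero over $x_{n+1}$. So for every $n$ there is a jump with first coordinate in $[x_n,x_{n+1}]$. This contradicts (K3).

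Suppose that $x_n$ decreases. Then $t=g_n^{-1}(y_{n+1})$ satisfies $x_{n+1}<t<x_n$. Hence $g_n(t)<\varphi(t)$, and the coefficient of $g_n$ is zero over $t$. So for every $n$ there is a jump over $J$ with second coordinate in $[y_{n+1},y_n]$. This again contradicts (K3).

Now cut $J$ at the finitely many points where the graphs of these finitely many elements meet each other, reach the level of $a$, or change their coefficient. On each open piece, $\lambda$ has a constant value $g$ at the free points. Let $\xi$ lie over this piece, or be the inner side of one of its end points. Then $a(\xi,g)\ne0$. If $a(\xi,h)\ne0$, then $h$ also has non-zero coefficient at the nearby free points on the side of $\xi$, and so $g\le_\xi h$. Hence $\lambda(\xi)=g$.

Thus $\lambda$ is locally constant. Since $\lambda(x^-)x=\lambda(x^+)x$, the function $\varphi$ is continuous. So it is a homeomorphism between two neighbourhoods of $-\infty$.

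\smallskip
{\em The inverse in $\K$.} Let $u$ be the restriction of $a$ to the pairs $(\xi,\lambda(\xi))$. Let $v$ be supported on the pairs $(\lambda(\xi)\xi,\lambda(\xi)^{-1})$, with values $a(\xi,\lambda(\xi))^{-1}$. Over a bounded interval each of them involves finitely many elements and finitely many jumps. So $u,v\in\K$, and $uv=vu=1$.

If $g>_\xi\lambda(\xi)$, then $\varphi^{-1}(g(t))>t$ for $t$ near $|\xi|$ on the side of $\xi$. Therefore $va=1-e$ with $e$ as in Proposition~\ref{ring}, and $a$ has an inverse $b\in\K$.

\smallskip
{\em The inverse is matched.} We have $a^\pm(\varphi(z),z')=0$ for $z'>z$. So, below some level, formula~\eqref{comp} and $ab=1$ give
$$
a^\pm(\varphi(z),z)\,b^\pm(z,x)=1^\pm(\varphi(z),x)-\sum_{z'<z}a^\pm(\varphi(z),z')\,b^\pm(z',x).
$$
The sum is finite, and $a^\pm(\varphi(z),z)$ is a non-zero matched pair. For fixed $x$, the points $z$ with $b^-(z,x)\ne0$ or $b^+(z,x)\ne0$ form a well-ordered set. Induction along this set shows that all the pairs $b^\pm(z,x)$ are matched. Hence $b\in\D$.
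\end{proof}

\section{The universal cocycle} \label{cocycle}

Let $\Omega$ be the right $\D$-vector space generated by symbols $[g]$, $g\in G$, subject to the relations $[gh]=[g]h+[h]$. We denote the class of $[g]$ by $\delta(g)$. Thus
\begin{equation} \label{coc}
\delta(gh)=\delta(g)h+\delta(h),\qquad \delta(g^{-1})=-\delta(g)g^{-1}.
\end{equation}

The next proposition interprets a linear relation in $\Omega$ in terms of orbits. The essential point is that the interval $B$ does not depend on $x$.

\begin{prop} \label{moves}
Suppose that $\delta(f)$ lies in the span of $\delta(f_1),\ldots,\delta(f_k)$. Then there are a finite set $F\subset G$, a bounded interval $B=(\beta,\beta')$ with integer end points, and a countable set $\Phi\subset\R$ with the following property. For every open set $U\supset\Phi$ and every $x\le\beta$ with $x\notin U$, one can pass from $x$ to $f(x)$ by finitely many moves of two kinds:
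\begin{enumerate}
\item from $z$ to $f_i^{\pm1}(z)$, where $1\le i\le k$;
\item from $z$ to $s(z)$, or from $s(z)$ to $z$, where $s\in F$ and $z\in B\cup U$.
\end{enumerate}
Moreover, the same sequence of moves is allowed, and leads from $t$ to $f(t)$, for all $t$ near $x$.
\end{prop}

\begin{proof}
We may assume that $f$ is none of the $f_i$. In the free $\D$-module on the symbols $[g]$ there is an equality
\begin{equation} \label{rel}
[f]-\sum_{i=1}^k[f_i]\,a_i=\sum_{j=1}^q\bigl([g_jh_j]-[g_j]h_j-[h_j]\bigr)\,d_j,\qquad a_i,d_j\in\D .
\end{equation}
Let $F$ consist of $f$ and of all the elements $f_i,g_j,h_j,g_jh_j$. Let $\Gamma$ be a countable group containing $F$ and all the elements that occur in the $a_i$ and $d_j$. Let $\Phi$ be a countable $\Gamma$-invariant set containing the non-free points and the exceptional sets of the $d_j$.

Choose a number $c$ strictly below the levels of these kernels and the level at which~\eqref{rel} holds. Choose $B$ so that it contains $c$ and all the points $h_j(c)$.

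Let $U$ and $x$ be as in the statement. Then $x$ is free. For $z=gx$, $g\in\Gamma$, we write $d_j(z)=d_j(x^+,g)$ and $a_i(z)=a_i(x^+,g)$. Consider the graph with vertex set $\Gamma x$ which has an edge $[s,z]$ from $z$ to $s(z)$ for every $s\in F$. The chains
$$
\tau_j(z)=[g_jh_j,z]-[g_j,h_jz]-[h_j,z]
$$
are cycles in this graph. Equality~\eqref{rel} says that every edge $[s,z]$ with $z\le\beta$ has the same coefficient in the two formal sums
\begin{equation} \label{two}
[f,x]-\sum_i\sum_{z\le c}a_i(z)\,[f_i,z]\qquad\mbox{and}\qquad\sum_j\sum_{z\le c}d_j(z)\,\tau_j(z).
\end{equation}

Put $Z=U\cap\bigcap_jh_j^{-1}(U)$. This is an open set containing $\Phi$. The set of $z\le c$ with $d_j(z)\ne0$ is bounded below by (K2), and its accumulation points lie in $\Phi$ by (K4). So only finitely many of these points lie outside $Z$. Therefore
$$
T=\sum_j\ \sum_{z\le c,\ z\notin Z}d_j(z)\,\tau_j(z)
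$$
is a finite cycle. All its edges $[s,z]$ have $z<\beta'$.

If $z\le\beta$ and $z\notin U$, then neither $z$ nor any $h_j^{-1}(z)$ lies in $Z$. So the coefficient of $[s,z]$ in $T$ is the same as in~\eqref{two}. Consequently $T-[f,x]$ consists of edges that correspond to allowed moves. Its boundary is the difference of the vertices $x$ and $f(x)$. Hence these two vertices are joined by a path of such edges.

Since $x$ is free, the word read along this path equals $f$ in $G$. Since $B\cup U$ is open, the moves remain allowed near $x$.
\end{proof}

\section{Independence of generic diffeomorphisms} \label{entropy}

Let $\HH$ be the real Banach space of bounded holomorphic functions on the strip $|{\rm Im}\,z|<1$ that are real on $\R$, with the supremum norm. Let $\X\subset\HH$ be the open ball of radius $1/2$ centred at zero. For $u\in\X$ we have $|u'|\le1/2$ on $\R$ by Cauchy's estimate, and so $\id+u\in G$. For $K\subset\R$ we put $\|u\|_K=\sup_K|u|$.

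\subsection{Two entropy estimates}

Both estimates are of a standard kind, cf.~\cite{KT}.

\begin{lemma} \label{upper}
Let $I$ be an interval of radius $r$, and let $\kappa\ge1$. Consider the functions that are holomorphic and bounded by $A$ in the concentric disc of radius $e^\kappa r$ and are real on the real axis. As $L\to\infty$, they can be divided into at most $\exp(L^2/\kappa+O(L\log L))$ classes of diameter at most $e^{-L}$ for $\|\cdot\|_I$.
\end{lemma}

\begin{proof}
Rescale so that the disc is the unit disc. The Taylor coefficients are then bounded by $A$. The terms of degree at least $N$ contribute at most $2Ae^{-\kappa N}$ on $I$, and this is at most $e^{-L}/4$ for some $N=L/\kappa+O(1)$. It remains to confine each of the first $N$ coefficients to an interval of length $e^{-L}/(2N)$.
\end{proof}

\begin{lemma} \label{lower}
Let $R\ge4$ be an integer, and let $K$ be a compact subset of measure at least $R-1$ in an interval of length $R$. Fix a ball in $\HH$ and a constant $C>0$. For all large integers $M$, this ball cannot be covered by fewer than $\exp(2RM^2)$ sets of diameter at most $Ce^{-34M}$ for $\|\cdot\|_K$.
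\end{lemma}

\begin{proof}
We use the trigonometric Remez inequality~\cite[\S~5.1]{BE}. It states that if a real trigonometric polynomial of degree at most $N$ is bounded in absolute value by $1$ on a subset of $[0,2\pi]$ of measure at least $2\pi-\sigma$, where $0<\sigma\le\pi/2$, then it is bounded by $e^{4N\sigma}$ on $\R$.

Let $P$ be the space of real trigonometric polynomials with period $R$ and degree at most $RM$. Taking $\sigma=2\pi/R$, we get $\|u\|_\R\le e^{8\pi M}\|u\|_K$ for $u\in P$. By the maximum principle, $\|u\|_\HH\le e^{2\pi M}\|u\|_\R$. Hence $\|u\|_\HH\le e^{32M}\|u\|_K$.

So a ball of radius $r$ in $\HH$ contains a translate of the ball of radius $re^{-32M}$ in the normed space $(P,\|\cdot\|_K)$. By comparison of volumes, a covering as in the statement has at least $(re^{2M}/C)^{\dim P}$ members. Finally, $\dim P>2RM$, and $re^{2M}/C\ge e^M$ for large $M$.
\end{proof}

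\subsection{The dimension of $\Omega$}

\begin{Th} \label{generic}
Let $k\ge0$ and $f_1,\ldots,f_k\in G$. The set $E$ of those $u\in\X$ for which $\delta(\id+u)$ lies in the span of $\delta(f_1),\ldots,\delta(f_k)$ is meagre in $\X$. Consequently $\dim_\D\Omega$ is uncountable.
\end{Th}

\begin{proof}
Suppose that $E$ is not meagre. We will twice divide it into countably many parts and pass to a part which is not meagre. The length $R$ will be chosen between the two divisions.

\smallskip
{\em The first division.} For each $u\in E$ choose $F=\{s_1,\ldots,s_m\}$, $B=(\beta,\beta')$ and $\Phi$ by Proposition~\ref{moves} applied to $f=\id+u$. Choose a positive integer $A$ such that all the $s_l$ are holomorphic and bounded by $A$ in the complex $1/A$-neighbourhood of $B$. There is a non-meagre subset $E_1\subset E$ on which $(m,B,A)$ is constant.

Cover $B$ by $\nu$ intervals of radius $1/(3A)$ with centres in $B$. Put $C_0=m(\nu+1)+1$, and fix an integer $R\ge4$ such that
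\begin{equation} \label{choice}
2R>34^2\,C_0 .
\end{equation}

\smallskip
{\em The second division.} Let $u\in E_1$, and enumerate its set $\Phi$. Enclose the $j$th point, $j\ge1$, in an open interval $I_j$ with rational end points and of length at most $2^{-j}$. Take $I_j$ so small that all the $s_l$ are holomorphic and bounded in the concentric disc whose radius is $\exp(2^j)$ times that of $I_j$.

Apply Proposition~\ref{moves} with $U=\bigcup_jI_j$. By compactness, $[\beta-R,\beta]$ is covered by finitely many intervals $I_j$ and finitely many bounded open intervals $J$ with rational end points, such that on each $J$ a single sequence of moves computes $f$. We take the intervals $J$ so small that, for each move of the second kind, the point $z$ stays in one of the intervals $B$, $I_j$ as the initial point runs over $J$.

We record the following finite data:
\begin{itemize}
\item the intervals $J$ and their sequences of moves, where a move of the second kind is recorded by the index $l$, its direction, and the interval in which $z$ stays;
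\item the finitely many intervals $I_j$ that occur in the covering or in the moves, together with their indices $j$;
\item an integer $A'$ which bounds the absolute values of all points visited by the moves, the functions $s_l'$ and $1/s_l'$ on $B$ and on the recorded $I_j$, and the functions $|s_l|$ on the discs around the recorded $I_j$.
\end{itemize}
There are countably many possible records. So the record is constant on a non-meagre subset $E_2\subset E_1$. Let $K$ be the complement of the recorded intervals $I_j$ in $[\beta-R,\beta]$. It is compact, has measure at least $R-1$, and is covered by the intervals $J$.

\smallskip
{\em A Lipschitz estimate.} Let $u,\tilde u\in E_2$, with associated diffeomorphisms $s_l$ and $\tilde s_l$. Suppose that $|s_l-\tilde s_l|\le\varepsilon$ for all $l$, on $B$ and on the recorded $I_j$. If $z$ and $\tilde z$ lie in the same one of these intervals, then
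$$
|s_l(z)-\tilde s_l(\tilde z)|\le A'|z-\tilde z|+\varepsilon,\qquad
|z-\tilde z|\le A'\bigl(|s_l(z)-\tilde s_l(\tilde z)|+\varepsilon\bigr).
$$
The maps $f_i^{\pm1}$ are fixed, and they are Lipschitz on $[-A',A']$. Following the recorded moves, we obtain
\begin{equation} \label{lip}
\|u-\tilde u\|_K\le C\varepsilon ,
\end{equation}
where $C$ depends only on the record and on the $f_i$.

\smallskip
{\em Counting.} Apply Lemma~\ref{upper} to each $s_l$ on the $\nu$ intervals covering $B$, with $\kappa=1$, and on the recorded $I_j$, with $\kappa=2^j$. Together with~\eqref{lip}, this shows that for large $L$ the set $E_2$ is covered by at most
$$
\exp\Bigl(m\bigl(\nu+\sum\nolimits_j2^{-j}\bigr)L^2+O(L\log L)\Bigr)\le\exp(C_0L^2)
$$
sets of diameter at most $Ce^{-L}$ for $\|\cdot\|_K$. The same holds for the closure of $E_2$ in $\HH$, and this closure contains a ball. For $L=34M$ this contradicts Lemma~\ref{lower} and~\eqref{choice}. Hence $E$ is meagre.

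\smallskip
The values of $\delta$ span $\Omega$. If $\dim_\D\Omega$ were at most countable, then countably many of these values would span it. Then $\X$ would be a countable union of meagre sets, contrary to Baire's theorem.
\end{proof}

\subsection{Generation of subgroups}

By~\eqref{coc}, for any $\D$-subspace $V\subset\Omega$ the set
$$
G_V=\{g\in G\mid\delta(g)\in V\}
$$
is a subgroup of $G$. If $gh=h'g$, then~\eqref{coc} gives
\begin{equation} \label{conj}
\delta(g)(h-1)=\delta(h')g-\delta(h).
\end{equation}
For $h\ne1$ the element $h-1$ is invertible in $\D$. So if $h$ and $h'$ are non-trivial elements of $G_V$, then $g\in G_V$. Thus $G_V$ is malnormal.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{generic}, we can choose inductively $f_i\in\id+\X$ such that the vectors $\delta(f_1),\delta(f_2),\ldots$ are linearly independent.

{\em 1.} Let $H$ be generated by $s_1,\ldots,s_m$. Then $H\subset G_V$, where $V$ is the span of the $\delta(s_l)$. If $H$ contains $n$ of the elements $f_i$, then $n\le\dim_\D V\le m$. In particular, no finitely generated subgroup of $G$ contains all the $f_i$. The same holds in $\Diff^\omega(\R)$, because a subgroup of index at most two in a finitely generated group is finitely generated.

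{\em 2.} Complete the vectors $\delta(f_i)$ to a basis of $\Omega$. Let $V_n$ be the span of all the basis vectors except the $\delta(f_i)$ with $i>n$, and put $H_n=G_{V_n}$. These subgroups are malnormal and increasing, and their union is $G$. We have $f_{n+1}\in H_{n+1}\setminus H_n$.

As in~\cite[Ch.~I, \S~6.1]{Se}, consider the tree with vertex set $\coprod_{n\ge1}G/H_n$ in which $gH_n$ is joined to $gH_{n+1}$. The group $G$ acts on it, and $f_{n+1}$ moves the vertex $H_1$ by the distance $2n$. Hence the orbits are unbounded.
\end{proof}

\begin{cons}
The group $G$ is not generated by the centralizers of countably many non-trivial elements. In particular, it is not generated by a countable set together with countably many conjugates of the group of lifts of analytic diffeomorphisms of the circle.
\end{cons}

\begin{proof}
By~\eqref{conj} with $h'=h$, the centralizer of $h\ne1$ lies in $G_V$ for $V=\delta(h)\D$. So countably many centralizers lie in some $G_V$ with $V$ of at most countable dimension. This is a proper subgroup by Theorem~\ref{generic}. Each element lies in its own centralizer, and the group of lifts is the centralizer of $x\mapsto x+1$.
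\end{proof}

\begin{nt} \em
Theorem~\ref{generic} allows us to choose the $f_i$ so that $f_i-\id$ tends to zero in $\HH$ as fast as we wish. By the theorem of Le~Roux and Mann, the whole sequence lies in a finitely generated group of $C^\infty$ diffeomorphisms of the line. Theorem~\ref{main} shows that the generators of such a group can never all be analytic.
\end{nt}

\end{document}
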